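# Products of commuting $G$-completely reducible subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p$. We prove that if $p\ne2$, then the product of any two commuting $G$-completely reducible subgroups is $G$-completely reducible. The subgroups need not be connected. For connected subgroups this was conjectured by Litterick, Stewart and Thomas. We also determine exactly which $G$ have this property when $p=2$, and we extend the result to disconnected $G$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge 0$, and let $G$ be a connected reductive group over $k$. Subgroups are closed, but need not be connected. Following Serre [Ser], a subgroup is *$G$-completely reducible* ($G$-cr) if, whenever it lies in a parabolic subgroup $P$, it lies in a Levi subgroup of $P$. It is *$G$-irreducible* if it lies in no proper parabolic subgroup.

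Let $A$ and $B$ be commuting $G$-cr subgroups. Is $AB$ $G$-cr? The best previous results that I know of are the following.

* Bate, Martin and Röhrle proved that it is, if $A$ and $B$ are **connected** and $p$ is good for $G$ or $p>3$ [BMR08, Thm. 1.3]. Their proof uses the tables of Liebeck and Seitz [LS96].
* They removed connectedness when all simple factors of $G$ are classical and $p$ is good [BMR08, Rem. 4.7]. For disconnected subgroups of exceptional groups I know only of large-characteristic methods. Serre's criterion via the adjoint module [Ser, Cor. 5.5] needs $p>2h-2$, and saturation [BBLMR] needs $p\ge h$, where $h$ is the Coxeter number.
* For $p=2$, Liebeck found a counterexample in $\mathrm{Sp}_8$, which also works in $\mathrm{SO}_8$ [BMR08, Ex. 5.3, Rem. 5.4].
* Litterick, Stewart and Thomas conjectured that $p\neq2$ suffices in the theorem of Bate, Martin and Röhrle; see [LST, Rem. 1.12] and [LT, §1]. As evidence, Litterick and Thomas settled the case of semisimple subgroups of exceptional groups whose simple factors all have rank at least $3$ [LT, Cor. 4].

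We answer the question for every $G$ and every $p$.

**Theorem A.** *For a connected reductive group $G$, the following are equivalent.*

1. *The product of any two commuting $G$-cr subgroups is $G$-cr.*
2. *The product of any two commuting connected $G$-cr subgroups is $G$-cr.*
3. *Either $p\ne2$, or every simple factor of $G$ has type $A_n$, $B_2$, $B_3$, $C_3$, $F_4$ or $G_2$.*

The new implication is (3)⇒(1). It proves the conjecture, removes the connectedness hypothesis in all odd characteristics, including the bad ones, and settles characteristic $2$. The implication (2)⇒(3) comes from Liebeck's example.

**Theorem B.** *Let $p$ be odd and let $G$ be reductive, possibly disconnected. Let $A,B$ be commuting $G$-cr subgroups with $p\nmid |B:B\cap G^0|$. Then $AB$ is $G$-cr. For every odd $p$, this is false without the hypothesis on the index.*

**Corollary C.** *Let $G$ be connected reductive and satisfy (3).*

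1. *If $A$ is $G$-cr, then a subgroup of $C_G(A)$ is $G$-cr if and only if it is $C_G(A)$-cr.*
2. *A product of finitely many pairwise commuting subgroups is $G$-cr if and only if every factor is. In particular, a connected reductive subgroup is $G$-cr if and only if each of its simple factors is.*

As in [LS96], we work level by level in the unipotent radical of a parabolic subgroup. We do not use the classification of reductive subgroups of exceptional groups, or that of the finite simple groups.

## 2. Preliminaries

A cocharacter $\lambda$ of a reductive group $G$ defines $P_\lambda=R_u(P_\lambda)\rtimes L_\lambda$, where $L_\lambda=C_G(\lambda)$, and a projection $c_\lambda:P_\lambda\to L_\lambda$. For disconnected $G$, complete reducibility is defined using these subgroups [BMR05, §6]. We write $L'$ for the derived group of $L$, and a superscript $D$ for the fixed points of a group $D$. Applying $c_\lambda$ shows:

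$$\text{if } x\in R_u(P_\lambda) \text{ and both } D \text{ and } x^{-1}Dx \text{ lie in } L_\lambda, \text{ then } x \text{ centralises } D. \tag{2.1}$$

We use the following known facts.

**(F1)** A $G$-cr subgroup is reductive, its centraliser is reductive, and its normal subgroups are $G$-cr. A nontrivial unipotent subgroup of $G^0$ is not $G$-cr. See [BMR05, Thm. 3.10, Prop. 3.12, §6] and [Ser, §4.1].

**(F2)** If $N\trianglelefteq D$ and $D/N$ is linearly reductive, then $D$ is $G$-cr if and only if $N$ is [BMR08, Cor. 3.7].

**(F3)** Let $M$ be a normal subgroup of $G$, a Levi subgroup, or $C_G(S)^0$ for a linearly reductive group $S$ acting on $G$. Then a subgroup of $M$ is $M$-cr if and only if it is $G$-cr. Complete reducibility is preserved and reflected by epimorphisms whose kernel has a torus as identity component. In a direct product it can be tested on the projections. See [BMR08, 2.7–2.10].

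**(F4)** If $D$ is $G$-cr and $S$ is a maximal torus of $C_G(D)$, then $D$ is $C_G(S)$-irreducible. For any $D$, if $P_\lambda$ is minimal subject to containing $D$, then $c_\lambda(D)$ is $L_\lambda$-irreducible and hence $G$-cr. See [BMR05, Cor. 3.5, §6].

**(F5)** A subgroup $D$ is $G$-cr if and only if every $D$-stable parabolic subgroup $Q$ of $G^0$ has a $D$-stable Levi subgroup. This holds because $N_G(Q)$ has the form $P_\lambda$ [Mar, Prop. 5.4(a)] and $N_{P_\lambda}(L_\lambda^0)=L_\lambda$.

**(F6)** (Dickson; see [Suz, Ch. 3, §6].) Let $p$ be odd. A finite irreducible subgroup of $\mathrm{SL}_2(k)$ generated by $p$-elements is isomorphic to $\mathrm{SL}_2(p^a)$ or $\mathrm{SL}_2(5)$. So it contains $-1$ and has generalised quaternion Sylow $2$-subgroups.

If $p=0$, then $G$-cr means reductive and Theorem A is immediate. Assume from now on that $p>0$.

A *counterexample* is a triple $(G,A,B)$ with $G$ connected reductive, $A,B$ commuting and $G$-cr, and $AB$ not $G$-cr. It is *finite* if $A$ and $B$ are finite. Its *size* is then the product of the orders of their images in $G/Z(G)$. A finite counterexample is *normalised* if $G$ is simple and simply connected, and $A$ and $B$ are generated by $p$-elements.

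**Lemma 2.1.** *If $G$ has a counterexample, then it has a finite one. A finite counterexample in $G$ yields a normalised one of no greater size, whose group has the type of a simple factor of $G$.*

*Proof.* The reductive group $A$ has an ascending chain of finite subgroups $A_n$ with dense union (cf. [Mar, §3]). Indeed, the stabiliser in $A$ of a pinning of $A^0$ meets every component of $A$. By [BS, Lemme 5.11], so does some finite subgroup $\Phi$ of this stabiliser. Pinned automorphisms commute with the split Frobenius map, so we may take $A_n=\Phi\, A^0(\mathbb F_{p^{n!}})$. Choose $B_n$ in the same way.

Embed $G$ in some $\mathrm{GL}(V)$. Whether a subgroup lies in $P_\lambda$ or $L_\lambda$ depends only on its linear span in $\mathrm{End}(V)$. For large $n$, the groups $A_n,B_n,A_nB_n$ have the same spans as $A,B,AB$. This proves the first claim.

For the second claim, (F3) lets us project to a simple factor of the adjoint group. By (F2), we may replace $A$ and $B$ by the subgroups generated by their $p$-elements. Each unipotent element has a unique unipotent lift to the simply connected cover. By uniqueness, commuting unipotent elements have commuting lifts. The groups generated by these lifts give a normalised counterexample, by (F3). ∎

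## 3. A criterion on the levels of a unipotent radical

### The set-up

Let $(G,A,B)$ be a normalised counterexample. Choose a parabolic subgroup $P=P_\lambda$ minimal subject to containing $AB$, with $A\le L=L_\lambda$. Put
$$U=R_u(P),\qquad B_0=c_\lambda(B).$$
As $B$ is $G$-cr, we have $B=uB_0u^{-1}$ for some $u\in U$.

The groups $A$ and $B_0$ are nontrivial commuting $G$-cr subgroups of $L'$, and $L'$ is a direct product of simply connected simple groups. By (F4), $AB_0$ is $L$-irreducible and $G$-cr. Therefore

$$AB\text{ lies in no Levi subgroup of }P. \tag{3.1}$$

Replacing $(A,B)$ by $(B_0,u^{-1}Au)$ interchanges the roles of $A$ and $B_0$. We use this symmetry freely.

If $\mathrm{SL}(V)$ is a factor of $L'$, then $V$ is an irreducible $A\times B_0$-module. So $V=E\otimes F$ for an irreducible $A$-module $E$ and an irreducible $B_0$-module $F$. A group generated by $p$-elements has no nontrivial homomorphism to $k^*$. Hence:

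$$\text{if }\dim V\text{ is prime, one of }A,B_0\text{ projects trivially to }\mathrm{SL}(V). \tag{3.2}$$

In particular, **$G$ is not of type $G_2$**, in any characteristic.

### The criterion

Let $\mathfrak g=\bigoplus_i\mathfrak g(i)$ be the grading of $\operatorname{Lie}G$ defined by $\lambda$. For $i\ge1$, let $U_i\le U$ be generated by the root subgroups of degree at least $i$. There is a surjective $L$-equivariant homomorphism
$$\theta_i:U_i\to\mathfrak g(i)$$
with kernel $U_{i+1}$. In a faithful representation, $\theta_i(x)$ is the component of $x-1$ of degree $i$.

Say that a subgroup $D\le L$ *lifts* if $\theta_i(U_i^D)=\mathfrak g(i)^D$ for all $i\geq1$. For an $A\times B_0$-module $V$, put
$$V^\sharp=\{v\in V:(a-1)(b-1)v=0\text{ for all }a\in A,\ b\in B_0\}.$$
Call $V$ *tame* if $V^\sharp=V^A+V^{B_0}$.

**Lemma 3.1.** *For some $i\ge1$ we have $\mathfrak g(i)^\sharp\not\subseteq\theta_i(U_i^A)+\theta_i(U_i^{B_0})$. In particular, if $A$ and $B_0$ both lift, then some $\mathfrak g(i)$ with $i\ge1$ is not tame.*

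*Proof.* Suppose the inclusion holds for all $i$. Let $w\in U_i$ be such that $wB_0w^{-1}$ commutes with $A$. For $b\in B_0$, the element $wbw^{-1}b^{-1}$ lies in $U_i^A$. So $(1-b)\theta_i(w)$ is fixed by $A$, which says that $\theta_i(w)\in\mathfrak g(i)^\sharp$.

Choose $x\in U_i^A$ and $y\in U_i^{B_0}$ with $\theta_i(w)=\theta_i(x)+\theta_i(y)$. Then $w'=x^{-1}wy^{-1}$ lies in $U_{i+1}$, and $w'B_0w'^{-1}$ still commutes with $A$.

Starting from $w=u$ and iterating, we obtain $u=xy$ with $x\in U^A$ and $y\in U^{B_0}$. Then $AB=xAB_0x^{-1}$, contrary to (3.1). ∎

Call an $A\times B_0$-module *split* if it is a direct summand of a direct sum of modules $E\otimes F$, with $E$ an $A$-module and $F$ a $B_0$-module. Split modules are closed under direct sums, summands, duals and tensor products. If $p$ is odd, they are therefore closed under $\Lambda^2$. Tame modules are closed under direct sums and summands.

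**Lemma 3.2.** *Let $V$ be an $A\times B_0$-module.*

1. *If $V$ is split, then it is tame.*
2. *Suppose that one of $A,B_0$ acts through a group $J\le\mathrm{GL}(V)$ which acts semisimply and commutes with the other. Then $V$ is split.*
3. *If $p$ is odd and some element of $A\times B_0$ acts as $-1$, then $V$ is tame.*
4. *If $V^A$ has a $B_0$-stable complement, then $V$ is tame.*

*Proof.* (1) The space $(E\otimes F)^\sharp$ is the kernel of $E\otimes F\to(E/E^A)\otimes(F/F^{B_0})$. This kernel is $E^A\otimes F+E\otimes F^{B_0}$.

(2) We have $V=\bigoplus_E E\otimes\mathrm{Hom}_J(E,V)$, summed over the irreducible $J$-modules $E$.

(3) The image of $V^\sharp$ in $V/(V^A+V^{B_0})$ is fixed by $A\times B_0$, so it is zero.

(4) Let $W$ be the complement, and let $w$ be the $W$-component of some $v\in V^\sharp$. Then $(b-1)w\in V^A\cap W=0$ for all $b\in B_0$. ∎

## 4. Lifting fixed vectors

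Let $M\le L$ be a Levi subgroup and put $S=Z(M)^0$. Then $\lambda$ is a cocharacter of $S$, and $\mathfrak g(i)$ is the sum of the $S$-weight spaces $\mathfrak g_\alpha$ with $\langle\alpha,\lambda\rangle=i$.

For a nonzero weight $\alpha$, the group $M$ is a maximal proper Levi subgroup of $M_\alpha=C_G((\ker\alpha)^0)$. It is obtained by deleting one node from the diagram of $M_\alpha$. The weights that are positive multiples of $\alpha$ are $\beta,2\beta,\dots,c\beta$. Here $\beta$ is the restriction of the deleted simple root, and $c$ is the coefficient of that root in the highest root of its component.

**Lemma 4.1.** *Let $D\le M$ and $\langle\alpha,\lambda\rangle=i>0$. Then $\mathfrak g_\alpha^D\subseteq\theta_i(U_i^D)$ in each of these cases:*

1. *no $m\alpha$ with $m\ge2$ is a weight;*
2. *$p$ is odd and no $m\alpha$ with $m\ge3$ is a weight.*

*Proof.* Let $Q$ be generated by the root subgroups of $S$-weight $\alpha$ or $2\alpha$. It is $M$-stable, and $\theta_i$ maps it onto $\mathfrak g_\alpha$. The kernel $Z$ is a central vector group, generated by the root subgroups of weight $2\alpha$. In case (1) we have $Z=1$, and we are done.

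In case (2), choose $s\in S$ with $\alpha(s)=-1$. It centralises $Z$. If $x\in Q$ lifts $v\in\mathfrak g_\alpha$, then $sxs^{-1}=x^{-1}z$ for some $z\in Z$. For $w\in Z$, the lift $xw$ is inverted by $s$ exactly when $w^2=z^{-1}$. So $v$ has a unique lift inverted by $s$. Since $D$ commutes with $s$, this lift is fixed by $D$ whenever $v$ is. ∎

**Lemma 4.2.** *A finite $G$-cr subgroup $D\le L$ lifts in each of these cases:*

1. *$p$ is odd, $G$ has type $E_n$, and $D$ is generated by $p$-elements and lies in a Levi subgroup of $L$ of semisimple rank at most $5$;*
2. *$p$ is odd, $G$ has type $E_8$, and $D$ lies in a simple factor $H$ of $L$ of type $E_6$ or $E_7$;*
3. *$G$ has type $F_4$, and $D$ lies in a Levi subgroup of $L$ of type $A_1$, $A_2$ or $B_2$.*

*Proof.* In case (2), take $M$ with $M'=H$. For $H=E_7$, the nonzero weights are $\pm\beta,\pm2\beta$. For $H=E_6$, they form a root system of type $G_2$. Lemma 4.1 applies to all of them.

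In cases (1) and (3), extend the connected centre of the given Levi subgroup to a maximal torus $S$ of $C_G(D)$, and take $M=C_G(S)$. Then $S=Z(M)^0$, and $D$ is $M$-irreducible by (F4).

In case (3), the diagram of $M$ is empty or of type $A_1$, $A_2$ or $B_2$. So $c=1$, except when $c=2$ and $(M_\alpha,M)$ has type $(B_2,A_1)$, $(B_3,A_2)$ or $(C_3,C_2)$. In these cases $\mathfrak g_\beta$ is a natural module for $M'=\mathrm{SL}_2$, $\mathrm{SL}_3$ or $\mathrm{Sp}_4$. The stabiliser of any line in it is a proper parabolic subgroup of $M$, so $\mathfrak g_\beta^D=0$. Lemma 4.1(1) handles all the other weights.

In case (1), $M_\alpha$ is simply laced of semisimple rank at most $6$. So $c\le2$, unless $M_\alpha$ has type $E_6$ and the branch node is deleted. In that case $c=3$, and Lemma 4.1 handles $2\beta$ and $3\beta$. It remains to show that $\mathfrak g_\beta^D=0$, where
$$\mathfrak g_\beta=W_0\otimes W_1\otimes W_2,\qquad \dim W_0=2,\quad\dim W_1=\dim W_2=3.$$
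The group $D$ acts irreducibly, with determinant $1$, on each $W_j$.

A nonzero fixed vector gives a nonzero equivariant linear map $f:W_0^*\to\mathrm{Hom}(W_1^*,W_2)$. The cubic form $\det f(w)$ is $D$-invariant. By (F6), some element of $D$ acts as $-1$ on $W_0$, so this form vanishes. Thus the generic rank $r$ of $f(w)$ is $1$ or $2$.

Now $\Lambda^rf(w)\in\Lambda^rW_1\otimes\Lambda^rW_2$ has generic rank one, and its entries are binary forms of degree $r$. By unique factorisation it equals $x(w)\otimes y(w)$, where $x$ and $y$ are homogeneous polynomial maps with $\deg x+\deg y=r$. The values of $x$ span a nonzero $D$-submodule of the irreducible three-dimensional module $\Lambda^rW_1$. Since $w$ ranges over a two-dimensional space, this forces $\deg x\ge2$. Likewise $\deg y\ge2$, which is a contradiction. ∎

## 5. Odd characteristic: classical Levi subgroups

In this section and the next, $p$ is odd, and we suppose that a counterexample exists.

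By Lemma 2.1 there is a normalised one whose size is least among all finite counterexamples, in all connected reductive groups over $k$. Its group is not classical, by [BMR08, Thm. 4.6, Rem. 4.7], and it is not of type $G_2$. The group $F_4$ is the fixed group of an involutory automorphism of simply connected $E_6$. So by (F3), a counterexample in $F_4$ gives one of the same size in $E_6$.

We may therefore assume that $G$ has type $E_n$. Choose $n$ as small as possible, and use the set-up of Section 3.

**Lemma 5.1.** *If $n=8$, then neither $A$ nor $B$ is isomorphic to a subgroup of $\mathrm{SL}_2(k)$.*

*Proof.* Suppose that $B$ is. It is generated by $p$-elements, and it is not a $p$-group by (F1). So it is irreducible in $\mathrm{SL}_2(k)$, and by (F6) it has a central involution $z$. Then $AB\le C_G(z)$, which is connected of type $D_8$ or $A_1E_7$. By (F3) and Lemma 2.1, there is a normalised counterexample of type $E_7$ and no greater size. This contradicts the choice of $n$. ∎

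**Proposition 5.2.** *$L'$ has a factor of type $E_6$ or $E_7$.*

*Proof.* Suppose not. From the Dynkin diagram, either all factors of $L'$ have type $A$, or
$$L'=\mathrm{Spin}_{2l}\times\mathrm{SL}_m,\qquad 4\le l\le7,\quad m\le3,\quad m=1\text{ if }l\ge6.$$
We show that $A$ and $B_0$ lift and that every $\mathfrak g(i)$ with $i\ge1$ is tame. This contradicts Lemma 3.1.

**Step 1: tensor decompositions.** The natural module of each type $A$ factor is $E\otimes F$, as in Section 3.

Let $V$ be the natural module of the spin factor, if there is one. It has no nonzero totally singular $AB_0$-submodule, so every submodule is nondegenerate. Hence
$$V=V_1\perp\dots\perp V_t,\qquad V_j=E_j\otimes F_j\ \text{ irreducible}.$$
The modules $E_j$ and $F_j$ are self-dual. By Schur's lemma, the form on $V_j$ is a product of invariant forms on them, both symmetric or both alternating.

A group generated by $p$-elements has only trivial orthogonal representations in dimension at most $2$. So $V$ has no two-dimensional submodule, and no orthogonal $E_j$ or $F_j$ has dimension $2$.

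Call $V_j$ *mixed* if $E_j$ and $F_j$ both have dimension greater than $1$. As $\dim V\le14$, the unordered pair of dimensions of a mixed summand is one of
$$(2,2),\ (2,4),\ (2,6)\ \ \text{(alternating)},\qquad(3,3),\ (3,4)\ \ \text{(symmetric)}.$$
If $\dim V_j=12$, then $V=V_j$ and $L'=\mathrm{Spin}_{12}$.

Let $\hat A$ be the direct product of the groups $\mathrm{SL}(E)$ for the type $A$ factors, and of the groups $\mathrm{Sp}(E_j)$ or $\mathrm{Spin}(E_j)$ with $\dim E_j>1$. Define $\hat B$ in the same way from $F$ and the $F_j$. These groups are simply connected, so the decompositions give a homomorphism $\hat A\times\hat B\to L'$. Its restrictions to $\hat A$ and to $\hat B$ have finite kernel.

By uniqueness of unipotent lifts, $A$ is the image of a finite subgroup of $\hat A$ generated by $p$-elements. The same holds for $B_0$ and $\hat B$.

For an orthogonal space $W$, let $\Sigma(W)$ be the spin module. In even dimension this means the sum of the two half-spin modules. We use the standard fact that $\Sigma(W_1\perp W_2)$ restricts to $\mathrm{Spin}(W_1)\times\mathrm{Spin}(W_2)$ as $\Sigma(W_1)\otimes\Sigma(W_2)$, or as two copies of this if both dimensions are odd.

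**Step 2: $A$ and $B_0$ lift.** Let $r$ be the rank of $L'$. The group $A$ centralises the image of a maximal torus of $\hat B$. So $A$ lies in a Levi subgroup of $L$ of semisimple rank at most $r-\operatorname{rank}\hat B$. Since $B_0\ne1$, Lemma 4.2(1) applies unless $r=7$ and $\hat B\cong\mathrm{SL}_2$.

In that remaining case, $G$ has type $E_8$, and we claim that $\hat B\to L'$ is injective. This is clear if $\hat B$ comes from a two-dimensional $F$ or $F_j$. Otherwise $\hat B=\mathrm{Spin}(F_j)$ with $\dim F_j=3$. Then $e=\dim E_j$ is $1$ or $3$, because $e=4$ forces $r=6$. So $\Sigma(V)$ restricts to $\hat B$ as a sum of copies of $(k^2)^{\otimes e}$, and $-1\in\hat B$ acts nontrivially. This proves the claim. Thus $B\cong B_0$ embeds in $\mathrm{SL}_2(k)$, contrary to Lemma 5.1.

Hence $A$ lifts. By symmetry, so does $B_0$.

**Step 3: the modules $\mathfrak g(i)$ are tame.** Tameness depends only on the images of the two groups acting on the module. So in this step we replace $A$ and $B_0$ by their finite covers in $\hat A$ and $\hat B$.

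As $G$ is simply laced, $\mathfrak g(i)$ is a direct sum of irreducible $L'$-modules [ABS, Thm. 2]. Their weights pair with all coroots of $L$ to give $0$ or $\pm1$. So each summand $N$ is a tensor product of trivial or minuscule modules for the simple factors.

*Suppose all factors have type $A$.* Then $N$ is a tensor product of modules $\Lambda^j(E\otimes F)$, with $d=\dim(E\otimes F)\le8$. Such a module is split if $j\le2$, if $d-j\le2$, or if $E$ or $F$ has dimension $1$.

So $N$ is split unless one of its tensor factors has $(d,j)=(6,3)$, or $d=8$ and $3\le j\le5$, with $E$ or $F$ of dimension $2$. Consider such a factor.

Give the roots of $G$ squared length $2$. The projection of a root outside $L$ to the span of the roots of $L$ has squared length less than $2$. The weights of $\Lambda^jk^d$ have squared length $j(d-j)/d$. This is $3/2$ for $(6,3)$, is $15/8$ for $(8,3)$ and $(8,5)$, and is $2$ for $(8,4)$. For any nontrivial exterior power it is at least $1/2$.

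Thus $j$ is odd and all the other tensor factors of $N$ are trivial. By (F6), some element acts as $-1$ on $E\otimes F$, and hence on $N$. So $N$ is tame by Lemma 3.2(3).

*Suppose $L'=\mathrm{Spin}(V)\times\mathrm{SL}_m$.* Then $N=N_0\otimes W$, where $N_0$ is trivial, natural or half-spin. By (3.2), one of $A,B_0$ acts trivially on the $\mathrm{SL}_m$-module $W$. If $N_0$ is trivial or natural, then $N$ is split. For the half-spin case, it suffices to prove that
$$\Sigma(V_1)\otimes\dots\otimes\Sigma(V_t)\otimes W \tag{5.1}$$
is tame.

If $V_j$ is not mixed, then $\Sigma(V_j)$ is split. Suppose $V_j$ has dimensions $(2,2s)$, say with $\dim E_j=2$. Decompose $F_j$ into hyperbolic planes and use $\mathrm{Spin}_4=\mathrm{SL}_2\times\mathrm{SL}_2$. This gives
$$\Sigma(V_j)|_{\mathrm{SL}(E_j)}\cong(E_j\oplus k\oplus k)^{\otimes s}. \tag{5.2}$$
For $s\le2$ this module is semisimple, since $p$ is odd. So $\Sigma(V_j)$ is split by Lemma 3.2(2). Hence (5.1) is split unless some summand, say $V_1$, is of one of the following three kinds.

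*Dimensions $(2,6)$.* Here (5.1) is just $\Sigma(V_1)$. Say $\dim E_1=2$. By (F6), $A$ contains the central element $-1$ of $\mathrm{SL}(E_1)$. Its $(-1)$-eigenspace is tame by Lemma 3.2(3). By (5.2), its $(+1)$-eigenspace is a sum of copies of $E_1\otimes E_1$ and $k$ as an $\mathrm{SL}(E_1)$-module. So that eigenspace is split by Lemma 3.2(2).

*Dimensions $(3,4)$.* Again (5.1) is $\Sigma(V_1)$. Say $\dim F_1=4$. Then $B_0\le\mathrm{Spin}_4=\mathrm{SL}_2\times\mathrm{SL}_2$, and both projections are irreducible. The element $(-1,-1)$ acts as $-1$ on $\Sigma(V_1)\cong\Sigma(F_1)^{\otimes3}$. By Lemma 3.2(3), it suffices to show that this element lies in $B_0$.

Suppose it does not. After possibly swapping the two factors, we may assume that $(-1,1)\notin B_0$ as well. A Sylow $2$-subgroup $Q$ of $B_0$ then embeds under the second projection. By (F6) it is generalised quaternion, and its involution must be $(1,-1)$. So the first projection of $Q$ factors through the dihedral group $Q/Z(Q)$. That group is generated by involutions, so the first projection of $Q$ lies in $\{\pm1\}$. This contradicts (F6).

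*Dimensions $(3,3)$.* The restriction of $\Sigma(V_1)$ to either $\mathrm{Spin}_3$ is a sum of copies of $(k^2)^{\otimes3}$. By (F6), each of $A$ and $B_0$ contains an element acting as $-1$ on $\Sigma(V_1)$.

The space $V_1^\perp$ has dimension $1$, $3$ or $5$. In the first case it is a trivial module. In the other two cases $W$ is trivial, and $V_1^\perp$ has exactly one nontrivial summand $V_j$. That summand is either unmixed, or has dimensions $(2,2)$, in which case $\Sigma(V_j)=E_j\oplus F_j$.

In every case, (5.1) is a direct sum of modules $\Sigma(V_1)\otimes W'$, where one of $A,B_0$ acts trivially on $W'$. Each of these is tame by Lemma 3.2(3). ∎

## 6. Odd characteristic: exceptional Levi subgroups

We continue with the minimal counterexample of Section 5.

Suppose $G$ has type $E_7$. Then $L'$ has type $E_6$ and meets $Z(G)$ trivially, so the size is $|A||B|$. Regard $G$ as the derived group of a Levi subgroup of $E_8$. By (F3), this gives a normalised counterexample in $E_8$ with the same size and the same $L'$.

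We may thus assume that $G=E_8$, that the size $|A||B|$ is minimal, and that $L'$ has type $E_6$, $E_6A_1$ or $E_7$. In the last two cases we have not changed $G$, so Lemma 5.1 applies. We use it only in those cases.

Let $H$ be the exceptional factor of $L'$. Let $Y$ be the subsystem subgroup given by the roots orthogonal to $H$. It has type $A_2$ if $H=E_6$, and type $A_1$ if $H=E_7$. It centralises $H$, and $\lambda$ is a cocharacter of $Y$.

### A simple factor of the centraliser

We need two elementary observations about overgroups of root subgroups; see [LS94] for the general theory. Fix a root $\gamma$ of $Y$, and put $J=\langle U_\gamma,U_{-\gamma}\rangle$. Every root other than $\pm\gamma$ pairs with $\gamma^\vee$ to give $0$ or $\pm1$. So $C_G(\gamma^\vee)$ normalises $U_{\pm\gamma}$. This has two consequences.

**(R1)** If a connected reductive subgroup $C$ contains $J$, then $U_{\pm\gamma}$ are root subgroups of a simple factor of $C$, for any maximal torus of $C$ containing the image of $\gamma^\vee$. They are long root subgroups, by the bound on the pairings.

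**(R2)** A simply laced simple subgroup containing $J$ is normalised by the centraliser in $G$ of each of its maximal tori. Indeed, each of its root subgroups, together with its coroot, is conjugate to $(U_\gamma,\gamma^\vee)$.

Let $D\le H$ be finite and $G$-cr. The reductive group $C_G(D)^0$ contains $Y$. By (R1), $Y$ lies in one of its simple factors. Call that factor $X_D$.

The group $U^D$ is connected, because $\lambda$ contracts it to $1$. As $\lambda$ is a cocharacter of $X_D$, it follows that
$$U^D=R_u(P_\lambda(X_D))\ne1. \tag{6.1}$$
Hence every element of $P$ that normalises $D$ also normalises $X_D$.

By Lemma 4.2(2), $D$ lifts. So $\dim U^D=\sum_{i\ge1}\dim\mathfrak g(i)^D$, and (6.1) gives
$$\mathfrak g(i)^D=\operatorname{Lie}(X_D)\cap\mathfrak g(i)\qquad(i\ge1). \tag{6.2}$$

**Lemma 6.1.** *There are a normal subgroup $K$ of $B$ with $1\ne K\ne B$, and a subgroup $Y_2\geq Y$ of type $A_2$, with the following properties. Both $A$ and $c_\lambda(K)$ lie in $H$, and both centralise $Y_2$. (We may first have to interchange $A$ and $B$.)*

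*Proof.* Suppose $L'=H\times\mathrm{SL}_2$. By (3.2) and symmetry, we may assume that $A\le H$ and that $B_0$ projects irreducibly to $\mathrm{SL}_2$. Let $K$ be the kernel of $B\to\mathrm{SL}_2$. It is proper, and it is nontrivial by Lemma 5.1. Take $Y_2=Y$.

Now suppose $L'=H$. Both $A$ and $B_0$ lift, so by Lemma 3.1 some $\mathfrak g(i)$ is not tame. We claim that this forces $p=3$ and $X_A=G_2$.

The Lie algebra $\mathfrak g$ has an invariant symmetric bilinear form that pairs opposite root spaces nontrivially, namely the normalised Killing form. Let $R$ be the radical of its restriction to $\mathfrak x=\operatorname{Lie}X_A$. This is an $X_A$-stable ideal, and by (R1) it contains no long root space.

Every short root vector has a bracket with another short root vector equal to $\pm2$ times a long root vector, or $\pm3$ times one in type $G_2$. So unless $p=3$ and $X_A=G_2$, the ideal $R$ contains no root space at all. In that case $\mathfrak x\cap\mathfrak g(i)$ and $\mathfrak x\cap\mathfrak g(-i)$ are perfectly paired for $i\geq1$. By (6.2), the annihilator of $\mathfrak x\cap\mathfrak g(-i)$ in $\mathfrak g(i)$ is then a $B_0$-stable complement to $\mathfrak g(i)^A$. So every $\mathfrak g(i)$ is tame by Lemma 3.2(4). This contradiction proves the claim.

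All algebraic group automorphisms of $G_2$ are inner, and its centre is trivial. So conjugation defines a homomorphism $\varphi:N_G(X_A)\to X_A$. Both $B$ and $B_0$ lie in its domain.

Suppose $H=E_6$. Then $\varphi(B_0)$ centralises $Y$, which contains a maximal torus of $X_A$. Being generated by $p$-elements, $\varphi(B_0)$ is trivial. Since $B\le U^AB_0$, the group $\varphi(B)$ is a $p$-group. It is nontrivial, because $B$ does not centralise $\lambda$, by (3.1). As $B$ is not a $p$-group, we can take $K=\ker\varphi|_B$ and $Y_2=Y$.

Suppose $H=E_7$. Then $\varphi(B_0)$ lies in $L_\lambda(X_A)'\cong\mathrm{SL}_2$. So $K_0=\ker\varphi|_{B_0}$ is nontrivial, by Lemma 5.1. If $K_0=B_0$, then $AB_0$ centralises a two-dimensional torus of $L\cap X_A$. This contradicts $L$-irreducibility, because $\dim Z(L)=1$. Take $K=uK_0u^{-1}$, and let $Y_2$ be a long root subgroup of type $A_2$ in $X_A$ containing $Y=J$. ∎

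### Triality

**Lemma 6.2.** *Let $p=3$ and $C=\mathrm{Spin}_8$. Let $\sigma$ be a non-inner automorphism of $C$ of $3$-power order. If a $C$-cr subgroup $K$ is fixed pointwise by $\sigma$, then $K$ fixes a nonzero vector in each of the three minuscule eight-dimensional $C$-modules.*

*Proof.* Put $\Gamma=C\rtimes\langle\sigma\rangle$. By (F4), there is a cocharacter $\mu$ such that $K\langle\sigma\rangle\le P_\mu(\Gamma)$ and $c_\mu(K\langle\sigma\rangle)$ is $\Gamma$-cr. The group $c_\mu(K)$ is $C$-conjugate to $K$, and $c_\mu(\sigma)$ lies in the coset $C\sigma$. So by (F1), we may assume that $\langle\sigma\rangle$ is $\Gamma$-cr.

By [St, Thm. 7.2], $\sigma$ stabilises a Borel subgroup. By (F5), it also stabilises a maximal torus $T$ of that Borel subgroup. So $\sigma$ acts as $\mathrm{Int}(t)\tau$, where $t\in T$ and $\tau$ is a pinned triality automorphism.

We have $T=(T^\tau)^0\cdot\{s\tau(s)^{-1}:s\in T\}$. After conjugating by an element of $T$, we may therefore assume that $\tau(t)=t$. Then $\mathrm{Int}(t)$ is semisimple of $3$-power order, so it is trivial. Thus $K\le C^\tau=G_2$, and this group fixes a nonzero vector in each of the three modules. ∎

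### End of the proof for odd $p$

Take $K$ and $Y_2$ from Lemma 6.1. The group $K$ is $G$-cr by (F1). Since $|K|<|B|$, minimality of the size shows that $AK$ is $G$-cr. So $AK\le xLx^{-1}$ for some $x\in U$, and $x$ centralises $A$ by (2.1).

Replace $B$ by $x^{-1}Bx$. This changes neither $A$ nor $B_0$, and now $K=c_\lambda(K)\le H$. Put $X=X_K$. It contains $Y_2$ and is normalised by $AB$.

**Case 1: $X$ is not of type $D_4$.** Then $|\mathrm{Out}(X)|\le2$. As $AB$ is generated by $p$-elements, it acts on $X$ by inner automorphisms. Let $\varphi:AB\to X_{\rm ad}$ be the resulting homomorphism to the adjoint group.

Let $D$ be $AK$ or $B$. We show that $\varphi(D)$ is $X_{\rm ad}$-cr. Suppose $D$ normalises $P_\mu(X)$, for a cocharacter $\mu$ of $X$. Then
$$D\le P_\mu(X)\,C_G(X)\le P_\mu.$$
As $D$ is $G$-cr, we have $D\le vL_\mu v^{-1}$ for some $v\in R_u(P_\mu)$. Since $K\le D\cap L_\mu$, (2.1) shows that $v$ centralises $K$. As in (6.1), it follows that $v\in R_u(P_\mu(X))$. So $D$ centralises the cocharacter $v\mu v^{-1}$ of $X$, as required.

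Thus $\varphi(A)=\varphi(AK)$ and $\varphi(B)$ are commuting $X_{\rm ad}$-cr subgroups. The product of their orders is less than $|A||B|$, because $\varphi(K)=1$. By minimality, $\varphi(AB)$ is $X_{\rm ad}$-cr.

Now $AB$ normalises $P_\lambda(X)$. Hence it centralises $v\lambda v^{-1}$ for some $v\in R_u(P_\lambda(X))\le U$. This contradicts (3.1).

**Case 2: $X$ has type $D_4$.** By (R2), $X$ is a subsystem subgroup of $G$. All $D_4$ subsystems of $E_8$ are conjugate, and the following description is standard (see [LS96]). The centraliser $C=C_G(X)\cong\mathrm{Spin}_8$ is the derived group of a Levi subgroup, and
$$\mathfrak g=\operatorname{Lie}X\oplus\operatorname{Lie}C\oplus\bigoplus_{j=1}^3N_j\otimes N_j'.$$
Here the $N_j$ and the $N'_j$ are the three minuscule eight-dimensional modules of $X$ and of $C$. The group $K$ lies in $C$, and it is $C$-cr by (F3).

Suppose a $p$-element $a\in A$ induces a non-inner automorphism of $X$. Then $p=3$, and $a$ permutes the three summands $N_j\otimes N_j'$ cyclically. So $a$ also induces a non-inner automorphism of $C$, and this automorphism fixes $K$ pointwise. By Lemma 6.2, $K$ fixes some nonzero $w\in N'_1$. Then $N_1\otimes w\subseteq\mathfrak g^K$. But $\lambda$ is a nontrivial cocharacter of $X$, so it has a positive weight on $N_1$. This contradicts (6.2) for $D=K$.

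Hence $A$ acts on $X$ by inner automorphisms. These centralise $Y_2$, which is a subsystem subgroup of $X$ by (R2). No root of $D_4$ is orthogonal to an $A_2$ subsystem. So the image of $A$ in $X_{\rm ad}$ lies in a torus, and is therefore trivial.

Finally, write $B=uB_0u^{-1}$ with $u\in U$. Since $K\le B\cap L$, (2.1) and (6.1) give $u\in U^K\le X$. So $u$ centralises $A$, and $AB=uAB_0u^{-1}$. This contradicts (3.1).

There is therefore no counterexample when $p$ is odd. ∎

## 7. Characteristic two

### Proof of (3)⇒(1)

Let $p=2$. By Lemma 2.1, we must exclude normalised counterexamples of the types listed in (3). Type $A_n$ is covered by [BMR08, Rem. 4.7], and type $G_2$ by Section 3. The simply connected groups of types $B_2$, $B_3$ and $C_3$ are derived groups of Levi subgroups of $F_4$. So by (F3), we may assume that $G=F_4$.

We use the set-up of Section 3. We may transport it by the special isogeny $\psi:G\to G$, which is bijective and interchanges long and short root subgroups.

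Let $J\le L$ be a subsystem subgroup of type $A_1$ or $A_2$ with long roots. For $i\geq 1$, the weights of $\mathfrak g(i)$ pair with the coroots of $J$ to give $0$ or $\pm1$. So the $J$-composition factors are trivial or minuscule. They coincide with their Weyl modules, so there are no extensions between them, and $\mathfrak g(i)$ is a semisimple $J$-module. Lemma 3.2 now gives:

**(∗)** If one of $A,B_0$ lies in such a group $J$ and the other centralises $J$, then every $\mathfrak g(i)$ with $i\geq1$ is tame.

*Suppose all factors of $L'$ have type $A$.* They have rank at most $2$. By (3.2) there are exactly two factors, one containing $A$ and the other containing $B_0$. One of the two has long roots, so (∗) applies. Both groups lift by Lemma 4.2(3). This contradicts Lemma 3.1.

*Otherwise, after applying $\psi$ if necessary, $L'=\mathrm{Sp}(V)$ with $\dim V=4$ or $6$.* As in Section 5, $V$ is an orthogonal sum of nondegenerate irreducible modules $E_j\otimes F_j$, with $E_j$ and $F_j$ self-dual.

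In characteristic $2$, a self-dual irreducible module of dimension greater than $1$ has even dimension. Indeed, its invariant form is symmetric, and the vectors with $(v,v)=0$ form a nonzero submodule, so the form is alternating. Up to interchanging $A$ and $B$, this leaves three cases.

**(a)** $V=V'\perp V''$ with $\dim V''=2$, where $A\le\mathrm{Sp}(V')$ and $B_0\le\mathrm{Sp}(V'')$.

The group $\mathrm{Sp}(V'')$ is a long root $\mathrm{SL}_2$, so (∗) applies. Both groups lift by Lemma 4.2(3). This contradicts Lemma 3.1.

**(b)** $V=E\otimes F$ with $\dim E=\dim F=2$.

Here $\mathrm{SL}(E)$ and $\mathrm{SL}(F)$ are commuting short root $\mathrm{SL}_2$ subgroups of $\mathrm{Sp}_4$. After applying $\psi$, the groups $A$ and $B_0$ lie in commuting long root $\mathrm{SL}_2$ subgroups. We conclude as in (a).

**(c)** $V=(E\otimes F)\perp E'$, where $E,F,E'$ have dimension $2$ and $B_0$ acts trivially on $E'$.

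Apply $\psi$. Then $L'=\mathrm{Spin}_7$. The groups $\mathrm{SL}(E),\mathrm{SL}(F),\mathrm{SL}(E')$ become the factors $J_1,J_2,J_3$ of $\mathrm{Spin}_4\cdot\mathrm{Spin}_3$, where $J_1$ and $J_2$ have long roots. We have $A\le J_1J_3$ and $B_0\le J_2$. So (∗) applies, and $B_0$ lifts.

Choose $\lambda$ so that the positive degrees are $1$ and $2$. Then $\theta_2$ is bijective, and $\mathfrak g(1)$ is the spin module
$$\mathfrak g(1)=(N_1\otimes N_3)\oplus(N_2\otimes N_3),$$
where $N_j$ is the natural $J_j$-module. The group $A$ acts trivially on $N_2$ and irreducibly on $N_3$. So
$$\mathfrak g(1)^A\subseteq N_1\otimes N_3\subseteq\mathfrak g(1)^{B_0}.$$
Therefore $\mathfrak g(i)^\sharp\subseteq\theta_i(U_i^A)+\theta_i(U_i^{B_0})$ for $i=1,2$. This contradicts Lemma 3.1, and completes the proof of (3)⇒(1).

### Proof of (2)⇒(3)

We include a short verification of Liebeck's example. Let $p=2$, and let $G$ be $\mathrm{Sp}_8$ or $\mathrm{SO}_8$. Take a parabolic subgroup with Levi subgroup $L=\mathrm{GL}(W)$, where $W=E\otimes F$ and $\dim E=\dim F=2$. Its unipotent radical $U$ is the module of symmetric tensors (for $\mathrm{Sp}_8$) or alternating tensors (for $\mathrm{SO}_8$) in
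$$W\otimes W=(E\otimes E)\otimes(F\otimes F).$$
The subgroups $A=\mathrm{SL}(E)$ and $B_0=\mathrm{SL}(F)$ are $L$-cr, and hence $G$-cr.

Put $\omega_E=e_1\otimes e_2+e_2\otimes e_1$, and define $\omega_F$ in the same way. Consider
$$v=\omega_E\otimes(f_1\otimes f_2)+(e_2\otimes e_1)\otimes\omega_F .$$
This equals $w\otimes w'+w'\otimes w$ for $w=e_1\otimes f_1$ and $w'=e_2\otimes f_2$, so $v\in U$. It is the sum of an $A$-fixed tensor and a $B_0$-fixed tensor. Hence $(a-1)(b-1)v=0$ for all $a\in A$ and $b\in B_0$, so $B=vB_0v^{-1}$ commutes with $A$.

Any other such decomposition of $v$ changes the first summand by a multiple of $\omega_E\otimes\omega_F$. So that summand is never symmetric, and $v\notin U^A+U^{B_0}$. By (2.1), $AB$ lies in no $U$-conjugate of $L$. Thus $A$ and $B$ are connected and $G$-cr, but $AB$ is not $G$-cr.

The groups $D_n$ with $n\ge4$, and the groups $E_n$, have a Levi subgroup of type $D_4$. The groups $C_n$ with $n\ge4$ have one of type $C_4$, and $B_n$ is isogenous to $C_n$. By (F3) and [BMR08, Lem. 4.3], (2) fails whenever (3) fails.

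Since (1)⇒(2) is trivial, Theorem A is proved. ∎

## 8. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* By (F2), we may replace $B$ by $B\cap G^0$.

We first reduce to simple groups, as in [BHMR]. Let $G_1,\dots,G_r$ be the simple factors of the adjoint group of $G^0$, and let $D\le G$. A $D$-stable parabolic subgroup of $G^0$ amounts to a choice of an $N_D(G_i)$-stable parabolic subgroup of $G_i$, for one $i$ in each $D$-orbit. The same holds for Levi subgroups. So by (F5):

$$D\text{ is }G\text{-cr}\iff\text{for all }i,\text{ the image of }N_D(G_i)\text{ is }\mathrm{Aut}(G_i)\text{-cr}. \tag{8.1}$$

Since $N_{AB}(G_i)=N_A(G_i)B$, we may assume that $G=\mathrm{Aut}(G_1)$ and $B\le G_1$.

If $p\nmid|A:A\cap G_1|$, apply Theorem A to $A\cap G_1$ and $B$, and then apply (F2).

Otherwise $p=3$ and $G_1$ has type $D_4$. By (F2), we may assume that $B$ is topologically generated by unipotent elements. Let $\mathbf G$ be the adjoint group of type $E_6$, and let $M$ be a Levi subgroup of type $D_4$. Its centre $S$ is a torus, and conjugation gives an epimorphism $N_{\mathbf G}(S)\to\mathrm{Aut}(G_1)$ with kernel $S$.

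A subgroup containing $S$ as a normal subgroup is $\mathbf G$-cr if and only if it is $N_{\mathbf G}(S)$-cr [BMR08, Cor. 3.3]. So by (F3), a subgroup of $G$ is $G$-cr if and only if its preimage is $\mathbf G$-cr.

Let $\tilde A$ be the preimage of $A$. Let $\tilde B$ be the closed subgroup generated by the unipotent elements of the preimage of $B$. It is normal in that preimage, so it is $\mathbf G$-cr. Unipotent elements of $G_1$ have unique unipotent lifts to $M$, so $\tilde A$ centralises $\tilde B$. By Theorem A, $\tilde A\tilde B$ is $\mathbf G$-cr. This group is the preimage of $AB$, so $AB$ is $G$-cr.

It remains to show that the hypothesis on the index is needed. Let $G=(\mathrm{SL}_2)^p\rtimes\langle\sigma\rangle$, where $\sigma$ permutes the factors cyclically. Let $x\ne1$ be unipotent in $\mathrm{SL}_2$, and put $y=(x,\dots,x)$. The group $A=\langle\sigma\rangle$ is $G$-cr by (8.1). Since $x^p=1$, the group $B=\langle\sigma y\rangle$ is conjugate to $A$, and it commutes with $A$. But $AB$ has the nontrivial normal unipotent subgroup $\langle y\rangle\le G^0$. So $AB$ is not $G$-cr, by (F1). ∎

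*Proof of Corollary C.* A subgroup $B\le C_G(A)$ is $C_G(A)$-cr if and only if $AB$ is $G$-cr [BMR08, Prop. 3.9]. So (1) follows from Theorem A and (F1). Part (2) follows from Theorem A and (F1) by induction, since tori are $G$-cr. ∎

## References

[ABS] H. Azad, M. Barry, G. Seitz, *On the structure of parabolic subgroups*, Comm. Algebra 18 (1990), 551–562.

[BBLMR] M. Bate, S. Böhm, A. Litterick, B. Martin, G. Röhrle, *G-complete reducibility and saturation*, Pacific J. Math. 337 (2025), 1–24.

[BHMR] M. Bate, S. Herpel, B. Martin, G. Röhrle, *G-complete reducibility in non-connected groups*, arXiv:1303.0963.

[BMR05] M. Bate, B. Martin, G. Röhrle, *A geometric approach to complete reducibility*, Invent. Math. 161 (2005), 177–218.

[BMR08] M. Bate, B. Martin, G. Röhrle, *Complete reducibility and commuting subgroups*, J. reine angew. Math. 621 (2008), 213–235; arXiv:math/0609433.

[BS] A. Borel, J-P. Serre, *Théorèmes de finitude en cohomologie galoisienne*, Comment. Math. Helv. 39 (1964), 111–164.

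[LS94] M. Liebeck, G. Seitz, *Subgroups generated by root elements in groups of Lie type*, Ann. of Math. 139 (1994), 293–361.

[LS96] M. Liebeck, G. Seitz, *Reductive subgroups of exceptional algebraic groups*, Mem. Amer. Math. Soc. 121 (1996), no. 580.

[LST] A. Litterick, D. Stewart, A. Thomas, *Complete reducibility and subgroups of exceptional algebraic groups*, arXiv:2209.11310.

[LT] A. Litterick, A. Thomas, *Complete reducibility in bad characteristic*, arXiv:2304.08388.

[Mar] B. Martin, *Reductive subgroups of reductive groups in nonzero characteristic*, J. Algebra 262 (2003), 265–286.

[Ser] J-P. Serre, *Complète réductibilité*, Séminaire Bourbaki, exp. 932, Astérisque 299 (2005), 195–217.

[St] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).

[Suz] M. Suzuki, *Group Theory I*, Springer, 1982.
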